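\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\spl}{\operatorname{split}}
\newcommand{\pr}[1]{{\Downarrow_{#1}}}
\newcommand{\msg}[3]{#1\!\to\!#2\!:\!#3}
\newcommand{\snd}[3]{#1\triangleright #2!#3}
\newcommand{\rcv}[3]{#2\triangleleft #1?#3}
\newcommand{\yes}{\mathit{yes}}
\newcommand{\no}{\mathit{no}}
\newcommand{\ok}{\mathit{ok}}

\title{Deciding Implementability of Asynchronous Multiparty\\ Session Types -- One Interaction at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
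A global type is implementable if some deadlock-free system of finite state machines, communicating over FIFO channels, has exactly the executions it prescribes. Stutz showed that this property is decidable in EXPSPACE for global types with sender-driven choice that can always terminate. We give a short, self-contained proof. Its one main step peels the interactions of the global type off an asynchronous trace, starting at the front. Peeling can fail in two ways. The same step, applied to a minimal failure, shows that failures can be found while remembering one message per channel. This yields a PSPACE procedure without any assumption on termination. The proof covers the original semantics of infinite executions and, with a small change, its later revision.
\end{abstract}

\section{Introduction}

Systems of finite state machines that exchange messages over unbounded channels can simulate Turing machines~\cite{BZ83}. Multiparty session types (MSTs)~\cite{HYC08} avoid verifying such systems directly. The designer writes a \emph{global type}, which lists the interactions of all roles, and a machine for each role is derived from it. This is not always possible. Consider the following protocol, taken from~\cite{LSWZ23} up to renaming:
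\[
\G_{\mathrm{race}} \;:=\; +\begin{cases}
\msg{p}{q}{\yes}.\ \msg{q}{r}{\ok}.\ \msg{p}{r}{\ok}.\ 0\\
\msg{p}{q}{\no}.\ \msg{p}{r}{\ok}.\ \msg{q}{r}{\ok}.\ 0
\end{cases}
\]
Role $p$ makes a choice and tells $q$. Role $r$ is not told, yet the order in which it must read its two messages depends on the choice. Both messages can be pending in either branch, so no machine for $r$ is correct.

\paragraph{The Implementability Problem and Its Known Solutions.}
The \emph{implementability problem} asks whether suitable machines exist for a given global type. Stutz~\cite{Stutz23} proved that it is in EXPSPACE for $0$-reachable global types with sender-driven choice. His proof encodes global types as high-level message sequence charts (HMSCs), shows that the implementable ones are globally cooperative, and applies a theorem of Lohrey~\cite{Lohrey03}.

Li, Stutz, Wies and Zufferey gave direct characterisations and improved the bound to PSPACE~\cite{LSWZ23} and then to coNP~\cite{LSWZ25}. They analyse which messages can become available to a waiting role. Their soundness proof extends a trace event by event and maintains a run of the global type on which all roles agree. This is delicate: a new send event can overturn a choice that lies early in the run, while other roles have already executed later parts of it.

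\paragraph{Peeling a Trace.}
We do the induction on the run instead, with the whole trace given in advance. At each point of a global type, one role chooses, so its first remaining event in the trace tells us which branch to take. We remove that interaction from the trace and continue. No choice is ever revised.

Two things can go wrong. Either no branch agrees with the first remaining events, which we call a \emph{clash}, or some event is never removed, which gives a \emph{stranded send}. Both rule out every implementation. Stranded sends are found by graph search. For clashes, take one with the fewest receive events. Everything before its last receive event can be peeled, and can thus be rescheduled in the order of the global type. In that order, a message is read at once or stays in its channel, so a finite search suffices.

\paragraph{Contributions and Outline.}
Section~\ref{sec:mst} recalls the setting of~\cite{Stutz23}. Our contribution is the proof in Section~\ref{sec:main} that implementability is in PSPACE for all global types with sender-driven choice. This contains the theorem of~\cite{Stutz23}. The proof uses only the subset construction, K\"onig's lemma and Savitch's theorem. It needs no HMSCs, no analysis of available messages, no invariant on sets of runs and no complementation. We do not recover the coNP bound.

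Li and Wies~\cite{LW25} have revised the semantics of infinite executions, and the two semantics give different answers on some $0$-reachable types. Section~\ref{sec:revised} shows that our proof handles the revised one too. Section~\ref{sec:related} discusses related work and the ideas we borrow.

\section{Multiparty Session Types}
\label{sec:mst}

We use the definitions of~\cite{Stutz23}, which follow~\cite{MMSZ21}.

\paragraph{Words and Events.}
Words are finite or infinite, and $u\le v$ means that $u$ is a prefix of $v$. There are finitely many roles and messages. An \emph{interaction} $\msg{p}{q}{m}$, with $p\neq q$, consists of the \emph{send event} $\snd{p}{q}{m}$ of $p$ and the \emph{receive event} $\rcv{p}{q}{m}$ of $q$, both on the \emph{channel} $(p,q)$. The homomorphism $\spl$ replaces each interaction by its send event followed by its receive event. The \emph{projection} $w\pr{p}$ of a word of events is the subsequence of the events of $p$. For a word $\alpha$ of interactions, we write $\alpha\pr{p}$ for $\spl(\alpha)\pr{p}$.

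A word of events is \emph{FIFO} if, in each finite prefix and on each channel, the messages received form a prefix of the messages sent. The remaining messages are the \emph{contents} of the channel; they depend only on the projections. The $j$-th receive event on a channel \emph{matches} the $j$-th send event. A non-empty FIFO word begins with a send event.

\begin{definition}[Global types and their runs]
\emph{Global types with sender-driven choice} are the closed terms of the grammar
\[
G \;::=\; 0 \;\mid\; \sum_{i\in I}\msg{p}{q_i}{m_i}.\,G_i \;\mid\; \mu t.\,G \;\mid\; t
\]
in which recursion is guarded and each choice has finitely many, and at least one, pairwise distinct interactions. The \emph{graph} of a global type $\G$ has a vertex for each occurrence of $0$ or of a choice. From a choice, an edge labelled $\msg{p}{q_i}{m_i}$ leads to $G_i$. The initial vertex is $\G$. Here, binders are skipped and variables are followed to their binders.

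A \emph{run} is the label sequence of a finite or infinite path from the initial vertex. It is \emph{maximal} if it is infinite or its path ends in $0$. We call $\G$ \emph{$0$-reachable} if every finite run extends to a finite maximal one.
\end{definition}

A run determines its path, and every run extends to a maximal one. If $\alpha$ is a non-maximal run, the \emph{branches at $\alpha$} are the interactions $a$ such that $\alpha a$ is a run. They all have the same sender, the \emph{sender at $\alpha$}.

\begin{definition}[Semantics of global types]
Let $\sim$ be the equivalence on finite words generated by swapping adjacent events of different roles, with one restriction: a send and a receive event on the same channel may be swapped only if the prefix before them has more sends than receives on that channel. Write $u\preceq v$ if $uu'\sim v$ for some $u'$. The language $\Lang(\G)$ consists of
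\begin{itemize}
\item the finite words $w$ with $w\sim\spl(\rho)$ for some finite maximal run $\rho$, and
\item the infinite words $w$ for which there is an infinite run $\rho$ such that each finite prefix $u$ of $w$ satisfies $u\preceq v$ for some finite prefix $v$ of $\spl(\rho)$.
\end{itemize}
\end{definition}

It is easier to work with projections. We say that $w$ \emph{follows} a word $\beta$ of interactions if $w$ is FIFO and $w\pr{p}\le\beta\pr{p}$ for every role $p$. The next lemma is standard. For completeness, Appendix~\ref{app} proves it.

\begin{lemma}[Semantics by projections]\label{lem:sem}\leavevmode
\begin{enumerate}
\item[(i)] A finite word is in $\Lang(\G)$ iff it is FIFO and has the same projections as some finite maximal run.
\item[(ii)] An infinite word is in $\Lang(\G)$ iff it follows a run.
\item[(iii)] A finite word is a prefix of a word in $\Lang(\G)$ iff it follows a run.
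\end{enumerate}
\end{lemma}

\begin{definition}[Communicating state machines and implementability]
A \emph{communicating state machine} (CSM) $B$ has, for each role $p$, a finite automaton $B_p$ over the events of $p$, possibly nondeterministic and with $\varepsilon$-transitions. An \emph{execution} starts in the initial states with empty channels, and one automaton moves in each step. A send event appends its message to the channel. A receive event removes its message, which must be the oldest in the channel. The events of an execution form its \emph{trace}.

A configuration is \emph{final} if all automata are in final states and all channels are empty, and \emph{stuck} if no step is possible. The CSM is \emph{deadlock-free} if all reachable stuck configurations are final. An execution is \emph{maximal} if it is infinite or ends in a final configuration, and $\Lang(B)$ is the set of traces of maximal executions. We say that $B$ \emph{implements} $\G$ if $B$ is deadlock-free and $\Lang(B)=\Lang(\G)$. If there is such a $B$, then $\G$ is \emph{implementable}.
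\end{definition}

\section{Implementability is Decidable in Polynomial Space}
\label{sec:main}

We fix a global type $\G$. We first reduce implementability to a property of the traces of one CSM. Then we characterise this property by peeling, and finally we decide it.

\subsection{The Candidate Implementation}

Sender-driven choice makes runs recoverable from their projections.

\begin{lemma}[Rigidity]\label{lem:rigid}
If $\alpha$ and $\rho$ are runs and $\alpha\pr{p}\le\rho\pr{p}$ for all roles $p$, then $\alpha\le\rho$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a finite common prefix, let $\gamma a\le\alpha$, and let $p$ be the sender at $\gamma$. Since $\rho\pr{p}$ is longer than $\gamma\pr{p}$, we have $\gamma b\le\rho$ for some branch $b$. Both $a$ and $b$ have sender $p$, so $a\pr{p}=b\pr{p}$ and hence $a=b$. The claim follows by induction.
\end{proof}

\begin{definition}[Erasure candidate, cf.~\cite{AEY03,Stutz23}]
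A \emph{view} of $p$ is a word $\alpha\pr{p}$ where $\alpha$ is a finite run. Let $N_p$ be the graph of $\G$ with each label $a$ replaced by $a\pr{p}$ and with the occurrences of $0$ as final states. The subset construction, with the empty set omitted, turns $N_p$ into a deterministic automaton $E_p$. These automata form the CSM $E$. A \emph{candidate trace} is the trace of any execution of $E$, maximal or not.
\end{definition}

The finite words that $N_p$ and $E_p$ can read are the views of $p$, and those they accept are the projections of finite maximal runs. So $w$ is a candidate trace iff $w$ is FIFO and, for each $p$, all finite prefixes of $w\pr{p}$ are views of $p$.

\begin{lemma}[The candidate suffices]\label{lem:cand}
$\G$ is implementable iff every candidate trace follows a run. In that case, $E$ implements $\G$.
\end{lemma}
\begin{proof}
Let $B$ implement $\G$, and let $w$ be a candidate trace. Each view of $p$ is a prefix of the projection of a word in $\Lang(\G)=\Lang(B)$, so $B_p$ can read it. Hence $B_p$ can read $w\pr{p}$, by K\"onig's lemma if this word is infinite. As $w$ is FIFO, these paths interleave to an execution of $B$ with trace $w$. By deadlock freedom, it extends to a maximal execution. Thus $w$ is a prefix of a word in $\Lang(\G)$ and follows a run by Lemma~\ref{lem:sem}.

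Conversely, suppose that every candidate trace follows a run. By Lemma~\ref{lem:sem}, the words of $\Lang(\G)$ are candidate traces, the finite ones lead $E$ to a final configuration, and all infinite candidate traces are in $\Lang(\G)$. It remains to show that the configuration after a finite candidate trace $w\notin\Lang(\G)$ is neither stuck nor final; it is unique because each $E_p$ is deterministic. By Lemma~\ref{lem:sem}(iii), $wx$ is a candidate trace for some event $x$, say of role $p$. So the configuration is not stuck. If it were final, $x$ would be a send event and $w\pr{p}=\rho\pr{p}$ for a finite maximal run $\rho$. Then $\spl(\rho)\,x$ would be a candidate trace. By rigidity, a run that it follows would properly extend $\rho$, which is impossible.
\end{proof}

\subsection{Peeling}

\begin{definition}[Clashes and stranded sends]
An interaction $a=\msg{p}{q}{m}$ \emph{fits} a word $u$ if, for both $z\in\{p,q\}$, the word $u\pr{z}$ is empty or begins with $a\pr{z}$. Let $\alpha$ be a finite run.
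\begin{itemize}
\item For a finite word $u$, the pair $(\alpha,u)$ is a \emph{clash} if $\alpha$ is not maximal, $\spl(\alpha)\,u$ is a candidate trace, and no branch at $\alpha$ fits $u$.
\item For a send event $x$ of a role $r$, the pair $(\alpha,x)$ is a \emph{stranded send} if $(\alpha\pr{r})\,x$ is a view of $r$ and there is a maximal run $\alpha\beta$ such that $r$ does not occur in $\beta$.
\end{itemize}
The \emph{cost} of a word $u$, and of a clash $(\alpha,u)$, is the number of receive events in $u$.
\end{definition}

\begin{example}
In $\G_{\mathrm{race}}$, let $\alpha=\msg{p}{q}{\yes}$ and $u=(\snd{q}{r}{\ok})(\snd{p}{r}{\ok})(\rcv{p}{r}{\ok})$. Then $\spl(\alpha)\,u$ is a candidate trace, in which the view of $r$ comes from the bottom branch. The only branch at $\alpha$ is $\msg{q}{r}{\ok}$, which does not fit $u$. So $(\alpha,u)$ is a clash of cost $1$.
\end{example}

\begin{lemma}[Obstructions]\label{lem:obs}
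If there is a clash or a stranded send, some candidate trace follows no run.
\end{lemma}
\begin{proof}
Let $(\alpha,u)$ be a clash. If $\spl(\alpha)\,u$ followed a run, which we may take to be maximal, rigidity would give this run the form $\alpha a\beta$. Then $a$ would fit $u$.

Let $(\alpha,x)$ be a stranded send, with $r$ and $\beta$ as in the definition. The word $\spl(\alpha)\,x\,\spl(\beta)$ is a candidate trace, since $\beta$ uses neither $r$ nor the channel of $x$. By rigidity and maximality, the only run it could follow is $\alpha\beta$. But it has one more event of $r$ than $\alpha\beta$.
\end{proof}

The next lemma is the core of the proof, and we use it twice. Its hypothesis on cost holds trivially if there is no clash.

\begin{lemma}[Peeling]\label{lem:peel}
Suppose that there is no stranded send. Let $\alpha$ be a finite run and let $\spl(\alpha)\,u$ be a finite or infinite candidate trace, where $u$ costs less than every clash. Then $u$ follows some $\beta$ such that $\alpha\beta$ is a run.
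\end{lemma}
\begin{proof}
\emph{One step.} The word $u$ is FIFO, because $\spl(\alpha)$ leaves all channels empty. Suppose that a branch $a=\msg{p}{q}{m}$ at $\alpha$ fits $u$. Obtain $u-a$ from $u$ by deleting the first event of $p$ and the first event of $q$, where they exist. We claim that $\spl(\alpha a)\,(u-a)$ is a candidate trace.

If $q$ has an event in $u$, the first one is a receive from $p$. Then $p$ has an event too, and we delete the first send and the first receive on $(p,q)$. If $q$ has no event, we delete at most a send on a channel that is never read. Either way, $u-a$ is FIFO. Moreover, the projection of $\spl(\alpha a)\,(u-a)$ onto a role $z$ is either that of $\spl(\alpha)\,u$ or the view $(\alpha a)\pr{z}$. This proves the claim.

\emph{Iteration.} Start with $(\alpha_0,u_0)=(\alpha,u)$. If $\alpha_i$ is not maximal, some branch $a$ at $\alpha_i$ fits $u_i$. Otherwise, a finite prefix of $u_i$ containing the first event of every role active in $u_i$ would form a clash with $\alpha_i$, at a cost no greater than that of $u$. Put $(\alpha_{i+1},u_{i+1})=(\alpha_i a,\,u_i-a)$. After finitely or infinitely many steps, we obtain a maximal run $\alpha\beta$. The deleted events of each role $z$ form a prefix of $\beta\pr{z}$. So it suffices to show that every event of $u$ is deleted.

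Otherwise, let $x$ be the earliest event of $u$ that is never deleted. Only finitely many events precede it, so from some stage $i$ on, the remaining word begins with $x$. As $u_i$ is FIFO, $x$ is a send event, say of $r$, and $(\alpha_i\pr{r})\,x$ is a view. No interaction of $\alpha\beta$ after $\alpha_i$ involves $r$, since it would delete $x$. Hence $(\alpha_i,x)$ is a stranded send, a contradiction.
\end{proof}

Call a finite FIFO word $u$, and a clash $(\alpha,u)$, \emph{eager} if each receive event of $u$, except possibly the last receive event, directly follows its matching send event.

\begin{lemma}[Eager clashes suffice]\label{lem:eager}
If there is a clash but no stranded send, there is an eager clash.
\end{lemma}
\begin{proof}
Let $(\alpha,u)$ be a clash of least cost. If the cost is $0$, it is eager. Otherwise, write $u=vy$, where $y$ starts at the last receive event. Then $v$ costs less than every clash, so $v$ follows some $\beta$ by Lemma~\ref{lem:peel}. Let $v'$ be the subsequence of $\spl(\beta)$ that keeps the first $|v\pr{z}|$ events of each role $z$. It has the same projections as $v$.

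If $v'$ keeps the $j$-th receive on a channel, then $v$ has at least $j$ receives, and hence at least $j$ sends, on that channel. So $v'$ also keeps the $j$-th send, which directly precedes that receive in $\spl(\beta)$. Thus $v'$ is FIFO, and each of its receive events directly follows the matching send. Since $v'$ leaves the same channel contents as $v$, the word $v'y$ is FIFO and eager. It has the same projections as $u$, so $(\alpha,v'y)$ is a clash.
\end{proof}

\subsection{The Decision Procedure}

\begin{theorem}\label{thm:main}
A global type $\G$ with sender-driven choice is implementable iff it has no stranded send and no eager clash. In that case, $E$ implements $\G$. Implementability is decidable in PSPACE.
\end{theorem}
\begin{proof}
If $\G$ is implementable, Lemmas~\ref{lem:cand} and~\ref{lem:obs} exclude both obstructions. If both are absent, there is no clash at all by Lemma~\ref{lem:eager}. Lemma~\ref{lem:peel}, with $\alpha=\varepsilon$, then shows that every candidate trace follows a run. So $E$ implements $\G$ by Lemma~\ref{lem:cand}.

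Let $\G$ have size $n$ and $k$ roles. We search for an obstruction nondeterministically, guessing words letter by letter without storing them. To check that their projections are views, we keep one state of each $N_p$ and guess its moves. We first guess a finite run $\alpha$ and remember the vertex $s$ where it ends.

For a stranded send, we guess a send event $x$ of a role $r$ that $N_r$ can read next. We then guess a path from $s$ that avoids $r$ and either reaches $0$ or has $n$ edges, and so contains a cycle.

For an eager clash, we require $s$ to be a choice and guess $u$ as a sequence of pieces:
\begin{enumerate}
\item[(1)] a send event;
\item[(2)] a send event on an empty channel, followed by its receive event;
\item[(3)] a receive event for the oldest message of a channel, after which only (1) is allowed.
\end{enumerate}
These sequences are exactly the eager words, because a message that is received directly after it is sent must have entered an empty channel. Pieces (1) and (2) never remove an earlier message. So it is enough to store the oldest message of each channel, if any, until (3) occurs. We also store the first event of each role in $u$, and accept if no branch at $s$ fits $u$.

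The search uses $O(k^2\log n)$ space. By Savitch's theorem~\cite{Savitch70}, nondeterministic polynomial space equals PSPACE, which is closed under complement.
\end{proof}

The theorem of~\cite{Stutz23} is a special case.

\begin{corollary}
Implementability of $0$-reachable global types with sender-driven choice is decidable in EXPSPACE, and an implementation can be computed whenever one exists.
\end{corollary}

\section{Implementability with the Revised Semantics}
\label{sec:revised}

An infinite word of $\Lang(\G)$ must follow a single run. Li and Wies~\cite{LW25} pointed out that this excludes executions one would expect to allow.

\begin{example}\label{ex:inf}
The global type $\mu t.\,(\msg{p}{q}{\yes}.\,t\;+\;\msg{p}{q}{\no}.\,\msg{r}{s}{\ok}.\,0)$ is $0$-reachable. Its erasure candidate is deadlock-free and has the right finite words. However, $(\varepsilon,\snd{r}{s}{\ok})$ is a stranded send, because $r$ does not occur in the only infinite run. So the type is not implementable, although every finite candidate trace follows a run.
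\end{example}

With the semantics as defined, one therefore cannot pass from finite to infinite words using $0$-reachability alone, as is done in~\cite{Stutz23}. Theorem~\ref{thm:main} does not rely on that step. The remedy of Li and Wies is to let the run depend on the prefix. Let $\Lang'(\G)$ consist of the finite words of $\Lang(\G)$ and the infinite words all of whose finite prefixes follow a run. Call a stranded send $(\alpha,x)$ of role $r$ \emph{lost} if $r$ occurs in \emph{no} $\beta$ such that $\alpha\beta$ is a run.

\begin{theorem}
$\G$ is implementable with regard to $\Lang'(\G)$ iff it has no lost send and no eager clash. In that case, $E$ is an implementation. This is decidable in PSPACE.
\end{theorem}
\begin{proof}
We repeat Section~\ref{sec:main} for finite candidate traces. The language $\Lang'(\G)$ has the same finite words and finite prefixes as $\Lang(\G)$, and membership of an infinite word depends only on its finite prefixes. So the proof of Lemma~\ref{lem:cand} shows that $\G$ is implementable with regard to $\Lang'(\G)$, and then by $E$, iff every \emph{finite} candidate trace follows a run. A clash yields a finite candidate trace that follows no run, as in Lemma~\ref{lem:obs}. So does a lost send $(\alpha,x)$, namely $\spl(\alpha)\,x$, by rigidity.

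Next, we prove Lemma~\ref{lem:peel} for finite $u$, assuming only that no send is lost. We peel as before, but choose the branches so that $u_i$ becomes empty. A non-empty $u_i$ begins with a send event of some role $r$. As it is not lost, some continuation of $\alpha_i$ involves $r$. Let $p$ be the sender at $\alpha_i$.
\begin{itemize}
\item If $p$ has an event in $u_i$, peeling a fitting branch shortens $u_i$.
\item Otherwise, \emph{every} branch $a$ fits $u_i$. Indeed, $\spl(\alpha_i)\,(a\pr{p})\,u_i$ is a candidate trace, and $(a\pr{p})\,u_i$ has the same cost as $u_i$. So some branch fits $(a\pr{p})\,u_i$, and it can only be $a$. We peel the first interaction of a shortest continuation that involves $r$. This either shortens $u_i$, or leaves $u_i$ unchanged and shortens that continuation.
\end{itemize}
Hence all of $u$ is deleted after finitely many steps.

Lemma~\ref{lem:eager} applies peeling only to finite words, so it too holds when no send is lost. We conclude as in Theorem~\ref{thm:main}. To recognise a lost send, the search checks that no edge involving $r$ is reachable from the vertex where $\alpha$ ends.
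\end{proof}

\section{Related Work}
\label{sec:related}

\paragraph{Message Sequence Charts.}
The idea that the projections of a specification implement it if anything does is due to Alur, Etessami and Yannakakis~\cite{AEY03}. Stutz~\cite{Stutz23} brought it to global types, and Lemma~\ref{lem:cand} is a version of it. The determinism of choice behind Lemma~\ref{lem:rigid} is also used in~\cite{Stutz23}. The algorithmic work there is done by Lohrey's theorem on globally cooperative HMSCs~\cite{Lohrey03}.

\paragraph{Direct Characterisations.}
Closest to our work are the Send and Receive Validity conditions of Li et al.~\cite{LSWZ23} and their Coherence Conditions~\cite{LSWZ25}. They build on the availability analysis of Majumdar et al.~\cite{MMSZ21}. Li and Wies mechanised the characterisation~\cite{LW25} and extended it to other network architectures~\cite{LW26}. These works cover more general protocols than ours, do not assume $0$-reachability, and obtain the optimal complexity.

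The difference lies in the argument. Their soundness proof shows that the sets of runs which the roles consider possible keep a common element, with separate arguments for send and receive events. Their completeness proof turns a violated condition into a bad trace. A clash already is such a trace, so our completeness proof is immediate from rigidity. Soundness and the reduction to a finite search both come from Lemma~\ref{lem:peel}. Peeling itself resembles the usual way of reducing a global type along an execution, as in~\cite{DY13}.

\paragraph{Almost Synchronous Executions.}
Our eager words are, up to one receive event, the greedy executions of Di Giusto, Germerie Guizouarn and Lozes~\cite{DGL21}. Reducing a search to a minimal violation that is well scheduled up to its last receive is also a known technique~\cite{BEJQ18,DGL21}. Di Giusto, Lozes and Urso~\cite{DLU25a,DLU25b} use such executions to decide a related notion of realisability. They reduce it to synchronous realisability and further conditions, and they construct a complement of the global type. We need neither step, since a clash can be recognised from the first events of the roles.

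\section{Conclusion}

A global type with sender-driven choice is implementable exactly when its interactions can be peeled off every trace of its projections until nothing remains. Applying this observation once more, to a cheapest failure, gives a search in polynomial space. This proves decidability directly from the definitions, for both semantics of infinite executions and with no assumption on termination.

\appendix
\section{Proof of Lemma~\ref{lem:sem}: Semantics by Projections}
\label{app}

Let $u$ and $v$ be finite words, with $v$ FIFO. We first show that
\[
u\preceq v \quad\text{iff}\quad u \text{ is FIFO and } u\pr{p}\le v\pr{p} \text{ for all } p. \tag{$*$}
\]
Swaps preserve projections. They also preserve the FIFO property: if a send and a receive on the same channel are swapped, the channel is non-empty before both, so the receive takes the same message in either order. This gives the implication from left to right.

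For the converse, suppose inductively that $v\sim u'v'$ and $u'x\le u$, where $x$ is an event of $p$. Then $x$ is the first event of $p$ in $v'$. Move it to the front of $v'$, past events of other roles. The restriction on swaps matters only if $x$ is a receive event. In that case, its channel is non-empty after $u'$, since $u'x$ is FIFO, and remains so up to $x$, since only $p$ reads from it. So all swaps are allowed, and $v\sim u'xv''$ for some $v''$. This proves $(*)$.

Part (i) is $(*)$ for words of equal length. Part (ii) is $(*)$ applied to all finite prefixes, since an infinite word can only follow an infinite run. In (iii), one direction follows from (i) and (ii). For the other, let the finite word $w$ follow a run $\rho$, which we may take to be maximal. By $(*)$, we can write $\spl(\rho)=vv'$ with $v$ finite and $ww'\sim v$ for some $w'$. Then $ww'v'$ is FIFO and has the same projections as $\rho$, so it is in $\Lang(\G)$ by (i) or (ii). \qed

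\end{document}
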